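\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{cor*}{Corollary}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\newtheorem*{quest*}{Question}

\newcommand{\CAT}{{\rm CAT(0)}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cu}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\St}{st}

\begin{document}

\title[Reconstructing cube complexes from contact graphs]{Reconstructing $\CAT$ cube complexes \\ from their contact graphs}
\author{Claude}
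\date{Autonomous unpublished manuscript}

\begin{abstract}
Fioravanti proved that a uniformly locally finite $\CAT$ cube complex has the same automorphisms as its contact graph, provided that neither the complex nor its hyperplanes have extremal vertices. We show that the condition on hyperplanes alone allows one to recover the pocset of halfspaces from the contact graph, with no finiteness assumption. With no condition on extremal vertices at all, every isomorphism between contact graphs of finite-dimensional complexes comes from a quasi-isometry that coarsely preserves medians, and we find the optimal Lipschitz constant.

We deduce exact rigidity for cubulations of hyperbolic $3$--manifold groups by surface subgroups. We also show that, already in dimension $3$, it is undecidable whether a cocompact complex and its contact graph have the same automorphisms.
\end{abstract}

\maketitle

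\section{Introduction}

By a theorem of Ivanov \cite{Iva}, the curve graph of a non-sporadic surface has no symmetries besides those coming from homeomorphisms. In the hierarchical approach to $\CAT$ cube complexes of Behrstock, Hagen and Sisto \cite{BHS}, the place of the curve graph is taken by Hagen's \emph{contact graph} $\C(X)$ \cite{Hag}. It has a vertex for each hyperplane of $X$, and two hyperplanes are adjacent when their carriers meet. This graph is always a quasi-tree, so its large-scale geometry forgets most of $X$. We are interested in how much of $X$ is retained by its isomorphism type.

A cubical version of Ivanov's theorem was obtained by Fioravanti \cite{Fio}. Call a vertex \emph{extremal} if its link is a cone; this also makes sense for vertices of a hyperplane, which is a $\CAT$ cube complex in its own right. The main theorem of \cite{Fio} states that the natural map $\iota\colon\aut X\to\aut\C(X)$ is an isomorphism under three hypotheses:
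\begin{enumerate}
\item[(i)] $X$ is uniformly locally finite;
\item[(ii)] $X$ has no extremal vertices;
\item[(iii)] no hyperplane of $X$ has extremal vertices.
\end{enumerate}
Under (i) and (ii) alone, it states that $\iota$ extends to an action of $\aut\C(X)$ on $X^{(0)}$ by permutations. We know of no later strengthening of this result. Crossing graphs behave quite differently: Genevois \cite{Gen} has recently described the many finite complexes that share a given crossing graph.

\medskip
Our first theorem removes (i) and (ii). It also compares $X$ with an arbitrary second complex. We write $\HH(X)$ for the pocset of halfspaces, that is, the set of halfspaces with inclusion and complementation. A \emph{leaf} is a vertex of valence $1$.

\begin{mainthm}\label{A}
Let $X$ be a $\CAT$ cube complex, other than a single edge, whose hyperplanes have no extremal vertices. Let $Y$ be any $\CAT$ cube complex and let $\phi\colon\C(X)\to\C(Y)$ be an isomorphism. If two leaves of $X$ have a common neighbour, assume that the hyperplanes of $Y$ have no extremal vertices either. Then:
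\begin{enumerate}
\item $\phi$ is induced by a unique isomorphism $\HH(X)\to\HH(Y)$. In particular, $\aut\C(X)=\aut\HH(X)$.
\item If $X$ has at least one maximal cube, $\phi$ is induced by a unique isomorphism $X\to Y$. In particular, $\iota$ is an isomorphism.
\end{enumerate}
\end{mainthm}

Maximal cubes exist as soon as $X$ is locally finite or finite-dimensional. Neither the maximal cube nor the proviso on leaves can be dispensed with (Example~\ref{ex basic}). For trees, the statement on $\iota$ is a case of Whitney's theorem on line graphs \cite{Whi}.

The proof in \cite{Fio} identifies vertices of $X$ with maximal cliques of $\C(X)$. This is not possible in our setting, since cliques may live at infinity and $Y$ may have extremal vertices. We show directly that a hyperplane separates the same pairs of hyperplanes in $X$ and in $Y$.

\begin{cor*}
Let $X$ be a locally finite or finite-dimensional $\CAT$ cube complex with no free faces, such as the universal cover of a finite Salvetti complex. Every $\CAT$ cube complex with the same contact graph is isomorphic to $X$.
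\end{cor*}

Hypothesis (iii) is the weakest possible condition on individual finite links, as is shown by the Davis complexes of \cite[Section~4]{Fio}. Without it, $\aut\C(X)$ need not even preserve transversality (Example~\ref{ex grid}). Our second theorem says that a coarse form of rigidity survives when (ii) and (iii) are both dropped. Here $N(w)$ is the vertex set of the carrier of $w$, the median is denoted by $m$, and $d_\infty$ is the $\ell^\infty$ metric.

\begin{mainthm}\label{B}
Let $X,Y$ be finite-dimensional $\CAT$ cube complexes, with $n=\dim X\geq 1$. For every isomorphism $\phi\colon\C(X)\to\C(Y)$, there is a map $f\colon X^{(0)}\to Y^{(0)}$ such that $f(N(w))\cu N(\phi(w))$ for all hyperplanes $w$ and:
\begin{enumerate}
\item $f$ is a quasi-isometry, and these inclusions determine it up to bounded distance;
\item $d_\infty(f(x),f(y))\leq(2^n-1)\,d_\infty(x,y)$ for all vertices $x,y$;
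\item $d_\infty\big(f(m(x,y,z)),\,m(f(x),f(y),f(z))\big)\leq 2^n$ for all vertices $x,y,z$;
\item if $X$ and $Y$ have no extremal vertices, $f$ is unique and bijective.
\end{enumerate}
\end{mainthm}

The constant $2^n-1$ is optimal, and the theorem fails in infinite dimension (Example~\ref{ex gray}). Part~(4) contains the first half of Fioravanti's theorem, and shows that his permutations are bi-Lipschitz.

\medskip
Theorem~\ref{B} leads back to exact rigidity under hypotheses that do not mention links. Recall that $X$ is \emph{essential} if every halfspace has vertices arbitrarily far from its hyperplane, and \emph{hyperplane-essential} if all its hyperplanes are essential. Every cocompact action can be modified to have both properties \cite{HT}. We call a hyperplane $w$ \emph{coarsely two-sided} if, for every $r$, there is $R$ such that any two vertices on the same side of $w$, both at distance $\geq R$ from $N(w)$, are joined by an edge path staying at distance $\geq r$ from $N(w)$.

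\begin{mainthm}\label{Cthm}
Let $X,Y$ be finite-dimensional, essential and hyperplane-essential $\CAT$ cube complexes whose hyperplanes are coarsely two-sided. Every isomorphism $\C(X)\to\C(Y)$ is induced by a unique isomorphism $X\to Y$.
\end{mainthm}

In particular, $\iota$ is an isomorphism for the cubulations of closed hyperbolic $3$--manifold groups given by Kahn--Markovic surfaces \cite{KM,BW}, whether or not they have extremal vertices. See Remark~\ref{manifolds} for a more general statement.

Ideally, one would like a condition that is necessary and sufficient for $\iota$ to be an isomorphism. We do not give one. Instead we show that no such condition can be checked algorithmically, even when (i) and (ii) hold.

\begin{prop*}
There is no algorithm that, given a compact non-positively curved cube complex of dimension $3$ whose universal cover $X$ has no extremal vertices, decides whether $\iota\colon\aut X\to\aut\C(X)$ is an isomorphism.
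\end{prop*}

\begin{quest*}
Is there such an algorithm in dimension $2$?
\end{quest*}

\section{Preliminaries and examples.}

We refer to \cite{Sag,Rol} for the standard facts recalled here. Each cube has finite dimension, but no other finiteness is assumed unless stated. Letters $u,v,x,y,z$ denote vertices, and convex subcomplexes are identified with their vertex sets.

Let $\W_v$ be the set of hyperplanes $w$ with $v\in N(w)$. Two distinct hyperplanes \emph{contact} if their carriers meet or, equivalently, if no hyperplane separates them. The star $\St w\cu\C(X)$ consists of $w$ and the hyperplanes contacting it. The hyperplanes that separate two vertices of $N(w)$ are $w$ and those transverse to $w$. Finitely many pairwise transverse elements of $\W_v$ span a cube at $v$.

Finitely many pairwise intersecting convex sets have a common vertex (Helly's lemma). A vertex $x$ has a unique nearest vertex in a convex set $A$ for the edge metric $d$, and the hyperplanes separating $x$ from it are those separating $x$ from $A$. The following observation will be used constantly:
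\begin{equation}\label{sep}
\parbox{0.85\textwidth}{If $t$ separates the hyperplanes $p$ and $q$, then every hyperplane other than $t$ that contacts both $p$ and $q$ is transverse to $t$.}
\end{equation}

A \emph{chain} is a sequence of pairwise disjoint hyperplanes in which each inner term separates its two neighbours. It is \emph{tight} if consecutive terms contact. Any two disjoint hyperplanes are the ends of a tight chain. The metric $d_\infty$ is the path metric on $X^{(0)}$ in which distinct vertices of a cube are at distance $1$. By \cite[Corollary~2.5]{BV}, $d_\infty(x,y)$ is the length of a longest chain separating $x$ from $y$. Such a chain is tight, with first term in $\W_x$ and last term in $\W_y$. We have $d_\infty\leq d\leq\dim X\cdot d_\infty$.

\medskip
Let $e=[v,v']$ be an edge dual to the hyperplane $a$, and set $\W_e=\W_v\cap\W_{v'}$. This set consists of $a$ and the elements of $\W_v$ transverse to $a$. The sets $\W_v\sm\W_{v'}$ and $\W_{v'}\sm\W_v$ lie on opposite sides of $a$, so there are no contacts between them. We call $e$ \emph{extremal} if its midpoint is an extremal vertex of $a$, that is, if some element of $\W_e\sm\{a\}$ is transverse to all the others. Thus, the hyperplanes of $X$ have no extremal vertices if and only if:
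\begin{equation}\label{star}\tag{$\ast$}
\parbox{0.85\textwidth}{For every vertex $v$ and all transverse $a,b\in\W_v$, some $c\in\W_v$ is transverse to $a$ and disjoint from $b$.}
\end{equation}
The next two lemmas are close to Lemmas~3.9 and~3.1 of \cite{Fio}.

\begin{lem}\label{edge}
Let $e=[v,v']$ be a non-extremal edge. Then
\[\bigcap_{w\in\W_e}N(w)=\{v,v'\}\qquad\text{and}\qquad\bigcap_{w\in\W_e}\St w=\W_v\cup\W_{v'}.\]
\end{lem}
\begin{proof}
It suffices to show that a convex set $A$ meeting $N(w)$ for all $w\in\W_e$ contains $v$ or $v'$; one then takes $A$ to be a vertex or a carrier. Suppose not, and take a shortest path from $\{v,v'\}$ to $A$, say starting at $v$. The first hyperplane $s$ that it crosses separates $v$ from $A$ and is not dual to $e$. For $w\in\W_e$, the set $N(w)$ meets both sides of $s$, so $s$ is equal or transverse to $w$. Hence $s\in\W_e$ and $e$ is extremal, a contradiction.
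\end{proof}

\begin{lem}\label{cube}
Let $S$ be the set of hyperplanes of a maximal cube $Q$. Then $\bigcap_{s\in S}N(s)=Q$, and every clique of $\C(X)$ containing $S$ is contained in $\W_v$ for some vertex $v\in Q$. In particular, no hyperplane is transverse to all elements of $S$.
\end{lem}
\begin{proof}
The intersection is convex and contains $Q$. If it were larger, it would contain an edge with exactly one endpoint in $Q$. The dual hyperplane would be transverse to all of $S$, giving a larger cube. Now let $K\supseteq S$ be a clique. By Helly's lemma, any finitely many carriers of elements of $K$ have a common vertex in $Q$. As $Q$ is finite, they all do.
\end{proof}

Hyperplanes outside $\St w$ are disjoint from $w$. Therefore, the carriers of all hyperplanes in a given component of $\C(X)\sm\St w$ lie on one side of $w$.

\begin{lem}\label{comp}
Let $w$ be a hyperplane and $x$ a vertex.
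\begin{enumerate}
\item If $d_\infty(x,N(w))\geq 2$, some $s\in\W_x\sm\St w$ separates $x$ from $w$.
\item If $s\notin\St w$ separates $x$ from $w$, then $\W_x$ meets the component of $\C(X)\sm\St w$ containing $s$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take the first term of a longest chain separating $x$ from $N(w)$. For (2), take a longest chain that starts with $s$ and whose other terms separate $s$ from $x$. It is tight, it ends in $\W_x$, and it avoids $\St w$.
\end{proof}

We now give the examples announced in the introduction.

\begin{ex}\label{ex basic}
Let $X$ be the standard complex whose vertices are the finitely supported integer sequences. It satisfies \eqref{star} and has no maximal cubes. Translation by $(1,1,\dots)$ is an automorphism of $\HH(X)$ that does not come from $\aut X$.

If two leaves of a complex have a common neighbour, completing their two edges to a square does not change the contact graph.
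\end{ex}

\begin{ex}\label{ex grid}
Attach a ray to each of the $16$ vertices of the grid $[0,3]^2$. The resulting square complex $X$ has no extremal vertices. Let $a_1,a_2,a_3$ and $b_1,b_2,b_3$ be the two chains of hyperplanes of the grid. The sets of these hyperplanes adjacent to the $16$ vertices are precisely the sets made of one of $a_1,a_3$, one of $b_1,b_3$, and an arbitrary subset of $\{a_2,b_2\}$. So the transposition of $a_2$ and $b_2$ extends, by permuting the rays, to an automorphism of $\C(X)$. It sends the transverse pair $\{a_1,b_2\}$ to the disjoint pair $\{a_1,a_2\}$.
\end{ex}

\begin{ex}\label{ex gray}
Let $n\geq 2$ and $k=2^n$, and let $v_1,\dots,v_k$ be a Hamiltonian path in the $n$--cube. Form $X$ by attaching a square along each edge of the path and a pendant edge at each of its ends. Number the new hyperplanes $t_0,\dots,t_k$ so that $t_{j-1},t_j\in\W_{v_j}$. Then $\dim X=n$, and $\C(X)$ is the join of an $n$--clique with the path $t_0,\dots,t_k$.

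The product $Y$ of a star with $n$ edges and the segment $[0,k+1]$ has the same contact graph. A map $f$ as in Theorem~\ref{B} must send $v_j$ to a vertex with second coordinate $j$. Hence $d_\infty(f(v_1),f(v_k))\geq 2^n-1$, while $d_\infty(v_1,v_k)=1$. Using a Hamiltonian ray in the cube of countably infinite dimension, we similarly obtain an example where $f$ cannot be coarsely Lipschitz.
\end{ex}

\section{Proof of Theorem~\ref{A}.}

Let $X,Y,\phi$ be as in the statement. We use $\phi$ to identify the hyperplanes of $X$ with those of $Y$. Contact then has an unambiguous meaning. For the other notions we write \emph{$Y$--separates}, \emph{$Y$--transverse} and \emph{$Y$--side}; terms without a prefix refer to $X$.

\begin{lem}\label{step1}
Let $e=[v,v']$ be an edge of $X$, and consider $p\in\W_v\sm\W_{v'}$ and $q\in\W_{v'}\sm\W_v$.
\begin{enumerate}
\item Every hyperplane that $Y$--separates $p$ from $q$ lies in $\W_v\cup\W_{v'}$.
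\item Some element of $\W_e$ $Y$--separates $p$ from $q$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $w\in\W_e$ contacts both $p$ and $q$. By \eqref{sep}, a hyperplane that $Y$--separates $p$ from $q$ lies in $\St w$, so (1) follows from Lemma~\ref{edge}.

Since $p$ and $q$ do not contact, they are the ends of a tight chain in $Y$. By (1), this is a path in the contact graph that stays within $\W_v\cup\W_{v'}$ and goes from $\W_v\sm\W_{v'}$ to $\W_{v'}\sm\W_v$. It must pass through $\W_e$.
\end{proof}

The following is the key step.

\begin{prop}\label{key}
In the setting of Lemma~\ref{step1}, the hyperplane $a$ dual to $e$ $Y$--separates $p$ from $q$.
\end{prop}
\begin{proof}
Let $t\in\W_e$ be a hyperplane that $Y$--separates $p$ from $q$. By \eqref{sep},
\begin{equation}\label{allcross}
\text{$t$ is $Y$--transverse to every element of $\W_e\sm\{t\}$.}
\end{equation}
Suppose that $t\neq a$, so that $t$ is transverse to $a$. By \eqref{star}, some $b\in\W_v$ is transverse to $a$ and disjoint from $t$. Let $v,v',u',u$ be the vertices of the square spanned by $a$ and $b$ at $v$, with $[v,u]$ and $[v',u']$ dual to $b$. By \eqref{star} again, some $c\in\W_u$ is transverse to $a$ and disjoint from $b$. As $t$ and $c$ are both transverse to $a$ and disjoint from $b$, we have
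\[t\in(\W_v\sm\W_u)\cap(\W_{v'}\sm\W_{u'}),\qquad c\in(\W_u\sm\W_v)\cap(\W_{u'}\sm\W_{v'}).\]

In particular, $t$ and $c$ do not contact. Taking a tight chain in $Y$, we find a hyperplane $r$ that contacts $t$ and $Y$--separates $t$ from $c$. Lemma~\ref{step1}(1), applied to the edge $[v,u]$, gives $r\in\W_v\cup\W_u$. No element of $\W_u\sm\W_v$ contacts $t$, so $r\in\W_v$. The same argument for the edge $[v',u']$ gives $r\in\W_{v'}$. Thus $r\in\W_e\sm\{t\}$, and $r$ is $Y$--transverse to $t$ by \eqref{allcross}. This is absurd, because $r$ $Y$--separates $t$ from $c$.
\end{proof}

Call a hyperplane \emph{pendant} if it is dual to an edge containing a leaf.

\begin{lem}\label{sides}
Let $a$ be a hyperplane with sides $a^\pm$. Its $Y$--sides can be labelled $a_Y^\pm$ so that a hyperplane is contained in $a^\pm$ if and only if it is contained in $a_Y^\pm$.
\end{lem}
\begin{proof}
Suppose first that $a$ is not pendant. For an edge $e=[v^-,v^+]$ dual to $a$, with $v^\pm\in a^\pm$, set $P_e^\pm=\W_{v^\pm}\sm\W_e$. These sets are non-empty. This follows from \eqref{star} if $e$ lies in a square, and otherwise from the fact that $v^\pm$ are not leaves. By Proposition~\ref{key}, $P_e^-$ and $P_e^+$ lie in opposite $Y$--sides of $a$.

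Let $e,e'$ be opposite edges of a square crossed by $a$ and $b$. By \eqref{star}, some element of $P_e^+$ is transverse to $b$, and so it also lies in $P_{e'}^+$. Since $a$ is connected, we can label the $Y$--sides so that $P_e^\pm$ lies in $a_Y^\pm$ for all $e$.

A hyperplane transverse to $a$ belongs to some $\W_e$. It contacts elements of both $P_e^-$ and $P_e^+$, so it is $Y$--transverse to $a$. If instead $w\cu a^\pm$, take a tight chain $a,w_1,\dots,w_k=w$ in $X$. Then $w_1\in P_e^\pm$ for some $e$, so $w_1\cu a_Y^\pm$. The later terms do not contact $a$, hence are not $Y$--transverse to it. As consecutive terms contact, they all lie in $a_Y^\pm$. This proves the lemma for $a$.

Now let $a$ be pendant. All other hyperplanes lie on one side of $a$, and $\St a$ is a clique. If $a$ $Y$--separated two hyperplanes, tight chains would give two elements of $\St a$ that it $Y$--separates, which is impossible. So it remains to show that $a$ is not $Y$--transverse to any hyperplane $b$.

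Suppose that it is. By the first case, $b$ is pendant. Since $a$ and $b$ contact, $X$ has two leaves with a common neighbour, so $Y$ satisfies \eqref{star} by assumption. Applying \eqref{star} at both ends of an edge of $Y$ that is dual to $a$ and lies in $N(b)$, we obtain two hyperplanes that are $Y$--separated by $a$. This has just been excluded.
\end{proof}

\begin{lem}\label{pocset}
Let $X,Y$ be $\CAT$ cube complexes. If $X$ has a maximal cube, every isomorphism $\Phi\colon\HH(X)\to\HH(Y)$ is induced by a unique isomorphism $X\to Y$.
\end{lem}
\begin{proof}
Vertices correspond to those choices of one side of each hyperplane that are pairwise intersecting and differ in finitely many places from the choice defined by a base vertex. So it suffices to show that $\Phi$ takes the choice defined by some vertex of $X$ to that defined by a vertex of $Y$.

Let $S$ be the set of hyperplanes of a maximal cube $Q\cu X$. Their images are pairwise transverse, so by Helly's lemma they are the hyperplanes of a cube $Q'\cu Y$. By Lemma~\ref{cube}, a hyperplane $w\notin S$ is disjoint from some $s\in S$. Then $Q$ lies in the side of $w$ containing $s$, and $Q'$ lies in the image of that side. Hence $\Phi$ takes vertices of $Q$ to vertices of $Q'$.
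\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\h,\kk$ be halfspaces bounded by distinct hyperplanes $a,b$. Then $\h\cu\kk$ if and only if $a\cu\kk$ and $b\cu\h^*$. So the map $a^\pm\mapsto a_Y^\pm$ of Lemma~\ref{sides} is an isomorphism of pocsets. It is the only one inducing $\phi$, because every hyperplane is disjoint from some other hyperplane; here we use \eqref{star} and that $X$ is not an edge. This proves (1), and (2) follows from Lemma~\ref{pocset}.
\end{proof}

To deduce the Corollary, note that a leaf is a free face. Moreover, if \eqref{star} fails for $v,a,b$, then a maximal cube containing the edge at $v$ dual to $a$ is crossed by $b$, and its facet at $v$ disjoint from $b$ is free.

\section{Proof of Theorem~\ref{B}.}

The inclusions in the statement amount to $\phi(\W_x)\cu\W_{f(x)}$ for all $x\in X^{(0)}$. For a maximal cube $Q\cu X$ with set of hyperplanes $S$, we define
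\[B(Q)=\bigcap_{s\in S}N(\phi(s))\cu Y^{(0)}.\]
This is convex, and it is non-empty by Helly's lemma.

\begin{lem}\label{diam}
For $y,y'\in B(Q)$, we have $d_\infty(y,y')\leq 2^n+1$. If $\W_y$ and $\W_{y'}$ are maximal cliques, then $d_\infty(y,y')\leq 2^n-1$.
\end{lem}
\begin{proof}
By Lemma~\ref{cube}, at most $2^n$ maximal cliques of $\C(Y)$ contain $\phi(S)$. Let $t_1,\dots,t_k$ be a longest chain separating $y$ from $y'$. We may assume that $k\geq 2$. Each $t_i$ is equal or transverse to each element of $\phi(S)$, so $\phi(S)\cup\{t_i,t_{i+1}\}$ is a clique for $1\leq i<k$. Extend it to a maximal clique $K_i$. Non-consecutive terms of a chain do not contact, so $K_i$ meets the chain exactly in $\{t_i,t_{i+1}\}$. The $K_i$ are therefore distinct, and $k-1\leq 2^n$.

The cliques $\W_y$ and $\W_{y'}$ also contain $\phi(S)$, and they meet the chain in $\{t_1\}$ and $\{t_k\}$ respectively. If they are maximal, we get $k+1\leq 2^n$.
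\end{proof}

\begin{lem}\label{exists}
For every $x\in X^{(0)}$, there is $y\in Y^{(0)}$ such that $\W_y$ is a maximal clique containing $\phi(\W_x)$.
\end{lem}
\begin{proof}
Choose a maximal cube $Q\ni x$, a maximal clique $K\supseteq\phi(\W_x)$ and a vertex $y_0\in B(Q)$. Consider the intersections of $B(Q)$ with finitely many of the sets $N(t)$, $t\in K$. They are non-empty by Helly's lemma. Their $d$--distances from $y_0$ are bounded, by Lemma~\ref{diam} and since $\dim Y<\infty$.

Let $A$ be one of them at the largest distance from $y_0$, and let $y$ be the vertex of $A$ nearest to $y_0$. For $t\in K$, the set $A\cap N(t)$ is no farther from $y_0$ than $A$ is, so it contains $y$. Hence $K\cu\W_y$, and equality holds by maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $f(x)$ be a vertex given by Lemma~\ref{exists}. Then $f(Q)\cu B(Q)$ for every maximal cube $Q$, so (2) follows from Lemma~\ref{diam}. Any other map with the required inclusions also sends $Q$ into $B(Q)$, so it is within distance $2^n+1$ of $f$.

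Construct $g\colon Y^{(0)}\to X^{(0)}$ in the same way from $\phi^{-1}$. It is Lipschitz, and $\W_x\cu\W_{gf(x)}$. By Lemma~\ref{cube}, $gf(x)$ lies in every maximal cube containing $x$. So $gf$ is within distance $1$ of the identity, and likewise $fg$. This proves~(1).

If $\W_x\cu\W_{x'}$ with $x\neq x'$, the first hyperplane crossed by a geodesic from $x$ to $x'$ is transverse to all other elements of $\W_x$, so $x$ is extremal. Thus, in the situation of (4), every map with the required inclusions is inverse to $g$.

We are left with (3). Set $\mu=m(x,y,z)$ and $\mu'=m(f(x),f(y),f(z))$, and let $\phi(w)$ be a hyperplane separating $f(\mu)$ from $\mu'$. We claim that $d_\infty(\mu,N(w))\leq 1$.

After relabelling, $\phi(w)$ separates $f(\mu)$ from both $f(x)$ and $f(y)$. If the claim fails, Lemma~\ref{comp}(1) gives $s\in\W_\mu\sm\St w$ separating $\mu$ from $w$. As $\mu$ lies on a geodesic from $x$ to $y$, one of these, say $x$, is on the same side of $s$ as $\mu$. By Lemma~\ref{comp}(2), one component of $\C(X)\sm\St w$ meets both $\W_\mu$ and $\W_x$. Its image is a component of $\C(Y)\sm\St\phi(w)$ meeting both $\W_{f(\mu)}$ and $\W_{f(x)}$. Then $f(\mu)$ and $f(x)$ lie on the same side of $\phi(w)$, a contradiction.

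By the claim and (2), we have $d_\infty(f(\mu),N(\phi(w)))\leq 2^n-1$. Taking for $\phi(w)$ the last term of a longest chain separating $f(\mu)$ from $\mu'$, we see that this chain has at most $2^n$ terms.
\end{proof}

\section{Proof of Theorem~\ref{Cthm}.}

Let $X$ be as in the statement. We call a component of $\C(X)\sm\St w$ \emph{deep} if the carriers of its elements contain vertices arbitrarily far from $N(w)$.

\begin{lem}\label{deep}
Let $\h$ be a side of $w$. Exactly one deep component $D(\h)$ of $\C(X)\sm\St w$ lies in $\h$. It meets $\W_x$ for all $x\in\h$ far enough from $N(w)$.
\end{lem}
\begin{proof}
If $d_\infty(x,N(w))\geq 2$, the clique $\W_x\sm\St w$ is non-empty by Lemma~\ref{comp}(1), and so it determines a component $D_x$. Suppose that $d_\infty(x,N(w))\geq 3$ and that $x'$ is adjacent to $x$. Take a chain of length $3$ separating $x$ from $N(w)$. Its middle term lies outside $\St w$ and separates both $x$ and $x'$ from $w$. Hence $D_x=D_{x'}$, by Lemma~\ref{comp}(2).

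Since $w$ is coarsely two-sided, $D_x$ is the same for all $x\in\h$ far enough from $N(w)$. No other component in $\h$ can be deep, and this one is deep because $X$ is essential.
\end{proof}

\begin{lem}\label{order}
For halfspaces $\h,\kk$, we have $\h\cu\kk$ if and only if $D(\h)\cu D(\kk)$.
\end{lem}
\begin{proof}
Let $\h,\kk$ be bounded by $a,b$. If $\h\subsetneq\kk$, every element of $D(\h)$ is separated from $b$ by $a$. So $D(\h)$ lies in a component of $\C(X)\sm\St b$. This component is deep and lies in $\kk$, hence it is $D(\kk)$.

Conversely, suppose that $\h\not\cu\kk$. If $\h\cu\kk^*$ or $\kk^*\cu\h$, the first part shows that $D(\h)$ meets $D(\kk^*)$, which is disjoint from $D(\kk)$. In the two remaining cases, we show that $D(\h)$ meets $\St b$, which is also disjoint from $D(\kk)$.

If $\kk\subsetneq\h$, take a tight chain $b,s_1,\dots,s_l$ with $s_l\in D(\kk)\cu D(\h)$. All the $s_i$ are separated from $a$ by $b$, so $s_1\in D(\h)\cap\St b$. If $a$ and $b$ are transverse, then, as $b$ is essential, $N(b)\cap\h$ has vertices $x$ arbitrarily far from $N(a)$. For such $x$, the component $D(\h)$ meets $\W_x\cu\St b$.
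\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Let $\phi\colon\C(X)\to\C(Y)$ be an isomorphism. By Theorem~\ref{B}, there are mutually quasi-inverse quasi-isometries that map carriers into the corresponding carriers. It follows that $\phi$ matches the two deep components for $w$ with the two deep components for $\phi(w)$. Define $\Phi\colon\HH(X)\to\HH(Y)$ by $D(\Phi(\h))=\phi(D(\h))$. By Lemma~\ref{order}, this is an isomorphism of pocsets, and it is the only one inducing $\phi$. We conclude by Lemma~\ref{pocset}.
\end{proof}

\begin{rmk}\label{manifolds}
Let the fundamental group of a closed aspherical smooth $n$--manifold act properly and cocompactly on an essential, hyperplane-essential $\CAT$ cube complex $X$. Suppose that each hyperplane stabiliser is virtually the fundamental group of a closed aspherical smooth $(n-1)$--manifold. Then $\iota$ is an isomorphism.

Indeed, the coarse Jordan separation theorem of Kapovich and Kleiner \cite[Section~7]{KK} says that the complement of a large neighbourhood of a hyperplane $w$ has exactly two components that are not within bounded distance of $w$. By essentiality there is one on each side. The complementary components fall into finitely many orbits under the stabiliser of $w$, so all the others lie within a uniform distance of $w$. Thus $w$ is coarsely two-sided, and Theorem~\ref{Cthm} applies.

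The cubulations obtained from Kahn--Markovic surfaces are essential and hyperplane-essential by \cite[Remark~2.24]{FH}, so they are of this form.
\end{rmk}

\section{Proof of the Proposition.}

Triviality of finitely presented groups is undecidable \cite{Adi,Rab}, and we will reduce this problem to ours. The first step is a cellular form of Mihailova's fibre product construction \cite{Mih}, as used by Miller \cite{Mil} for the generation problem in products of free groups.

\begin{lem}\label{mih}
From a finite presentation of a group $G$, one can compute finite connected simplicial graphs $\Theta_1,\Theta_2$ with all valences $\geq 2$, and a connected subgraph $H$ of the $1$--skeleton of $\Theta=\Theta_1\times\Theta_2$ containing all vertices, such that $\pi_1H\to\pi_1\Theta$ is onto if and only if $G$ is trivial.
\end{lem}
\begin{proof}
Write $G=\langle s_1,\dots,s_k\mid r_1,\dots,r_l\rangle$, with $k\geq 1$ and non-empty words $r_j$. Let $\Theta_1$ be a rose with centre $o$ and petals $s_0,\dots,s_k$, each made of three edges. Let $o'\neq o$ be a vertex on $s_0$. Let $\Theta_2$ be a rose with centre $o$ and petals $\sigma_1,\dots,\sigma_k,\tau_1,\dots,\tau_l$. To each petal $\pi$ of $\Theta_2$ we associate an edge loop $\lambda(\pi)$ in $\Theta_1$, namely $\lambda(\sigma_i)=s_i$ and $\lambda(\tau_j)=r_j$. We subdivide $\pi$ so that it has one more edge than $\lambda(\pi)$.

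Let $\gamma_\pi$ be the loop in $\Theta$ based at $(o,o)$ that alternates between a step along $\pi$ in the second coordinate and a step along $\lambda(\pi)$ in the first, beginning and ending with the former. These loops are embedded. They meet each other and $\Theta_1\times\{o\}$ only at $(o,o)$, and they miss $\{o'\}\times\Theta_2$. Take the union of the $\gamma_\pi$, the loop $s_0\times\{o\}$ and the loops $\{o'\}\times\tau_j$. Enlarge it to a graph $H$ containing all vertices by repeatedly adding an edge with exactly one new endpoint. The image of $\pi_1H$ in $\pi_1\Theta=F_1\times F_2$ is
\[M=\big\langle (s_0,1),\ (s_i,\sigma_i),\ (r_j,\tau_j),\ (1,\tau_j)\ \big|\ 1\leq i\leq k,\ 1\leq j\leq l\big\rangle.\]

Map $F_1$ and $F_2$ onto $G$ by sending $s_i,\sigma_i$ to $s_i$ for $i\geq 1$ and killing $s_0$ and the $\tau_j$. The two coordinates of any element of $M$ have the same image, so $M$ is proper if $G\neq 1$. On the other hand, $M$ projects onto both factors, so $M\cap F_1$ is normal in $F_1$. It contains $s_0$ and the $r_j$. If $G=1$, it is therefore all of $F_1$, and $M=F_1\times F_2$.
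\end{proof}

Let $\Delta$ be the largest valence in $\Theta_1$ and $\Theta_2$, and cubulate the torus as a product of two $3$--cycles. We form a complex $B$ from $\Theta\times[0,1]$ as follows. For each edge $\varepsilon$ of $H$ and each $i\in\{0,1\}$, attach $\Delta$ tori by identifying one fixed edge of the torus with $\varepsilon\times\{i\}$. Links change only by wedging on $4$--cycles, so $B$ is a compact non-positively curved complex of dimension $3$. Let $X$ be its universal cover.

Let $Z$ be the universal cover of $\Theta$, and let $\widetilde H\cu Z$ be the preimage of $H$. Then $\widetilde H$ is connected if and only if $G$ is trivial. The complex $X$ is a tree-like union of planes and convex copies of $Z\times[0,1]$, which we call \emph{slabs}. Every vertex of a slab lies on a plane, and it follows that no vertex of $X$ is extremal. There are four kinds of edges $e$:
\begin{itemize}
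\item \emph{Marked} edges are the edges $\varepsilon\times\{i\}$ of a slab with $\varepsilon\cu\widetilde H$. They are not extremal, and $\#\W_e\geq 2\Delta+4$.
\item \emph{Unmarked} edges are the edges $\varepsilon\times\{i\}$ with $\varepsilon\not\cu\widetilde H$. They are extremal, and $\bigcap_{w\in\W_e}N(w)$ is the square $\varepsilon\times[0,1]$. The apex of the cone is the hyperplane $Z\times\{\frac12\}$.
\item \emph{Rungs} $\{z\}\times[0,1]$ are not extremal, and $\#\W_e\leq 2\Delta+1$.
\item Edges outside the slabs are not extremal, and $\#\W_e=3$.
\end{itemize}

By \cite[Corollary~3.4]{Fio}, or by Theorem~\ref{B}(4), each $\phi\in\aut\C(X)$ determines a unique permutation $f$ of $X^{(0)}$ with $f(N(w))=N(\phi(w))$ for all $w$. In particular, $\iota$ is injective. The Proposition now follows from the next lemma.

\begin{lem}
The map $\iota$ is onto if and only if $\widetilde H$ is connected.
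\end{lem}
\begin{proof}
Suppose that $\widetilde H$ is connected, and consider $\phi\in\aut\C(X)$ with its permutation $f$. Intersections of carriers are convex and are permuted by $f$. By Lemma~\ref{edge} and the above list, those with exactly two vertices are the non-extremal edges. So $f$ permutes these edges. It preserves $\#\W_e$, hence it permutes the marked edges. As $\widetilde H$ is connected and contains all vertices of $Z$, the map $f$ permutes the \emph{levels} $Z^{(0)}\times\{i\}$ of the slabs. Note that levels are convex.

An unmarked edge is the intersection of a level with a square, and this square is an intersection of carriers. So its image under $f$ is a convex set with two vertices, which is an edge. The same applies to $f^{-1}$, and thus $f\in\aut X$.

The hyperplanes $f(w)$ and $\phi(w)$ have the same carrier. If two distinct hyperplanes had the same carrier, all edges dual to either would be extremal, with the other as apex. One of them would then be dual to rungs, which are not extremal. Hence $\phi=\iota(f)$.

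Now suppose that $\widetilde H$ is disconnected. We use a partial reflection, similar to those in \cite[Proposition~4.2]{Fio}. Fix a slab $P=Z\times[0,1]$ and a component $H_0$ of $\widetilde H$. The reflection of $[0,1]$ extends to an involution of $B$, which lifts to some $\alpha\in\aut X$ acting on $P$ by $(z,t)\mapsto(z,1-t)$. Each component of $X\sm P$ is attached to $P$ along a single marked edge. Let $U$ consist of the vertices of $H_0\times\{0,1\}$ and those of the components attached along its edges. Then $\alpha(U)=U$. Define a permutation $f$ of $X^{(0)}$ as $\alpha$ on $U$ and as the identity elsewhere.

A hyperplane $w$ that meets $P$ is preserved by $\alpha$, so $f(N(w))=N(w)$. If $w$ misses $P$, then $N(w)$ is contained in $U$ or disjoint from it. Set $\phi(w)=\alpha(w)$ if $N(w)\cu U$, and $\phi(w)=w$ otherwise. This is a permutation of the hyperplanes with $f(N(w))=N(\phi(w))$ for all $w$, so $\phi\in\aut\C(X)$.

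Finally, some edge $\varepsilon$ of $Z$ has exactly one endpoint in $H_0$. The map $f$ sends $\varepsilon\times\{0\}$ to a diagonal of a square, so $f\notin\aut X$. By uniqueness of $f$, we conclude that $\phi$ is not in the image of $\iota$.
\end{proof}

\begin{thebibliography}{BHS17}

\bibitem[Adi55]{Adi} S.~I. Adian. Algorithmic unsolvability of problems of recognition of certain properties of groups. \emph{Dokl. Akad. Nauk SSSR}, 103:533--535, 1955.

\bibitem[BHS17]{BHS} J.~Behrstock, M.~F. Hagen, and A.~Sisto. Hierarchically hyperbolic spaces, I: Curve complexes for cubical groups. \emph{Geom. Topol.}, 21(3):1731--1804, 2017.

\bibitem[BV91]{BV} H.-J. Bandelt and M.~van de Vel. Superextensions and the depth of median graphs. \emph{J. Combin. Theory Ser. A}, 57(2):187--202, 1991.

\bibitem[BW12]{BW} N.~Bergeron and D.~T. Wise. A boundary criterion for cubulation. \emph{Amer. J. Math.}, 134(3):843--859, 2012.

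\bibitem[FH19]{FH} E.~Fioravanti and M.~Hagen. Deforming cubulations of hyperbolic groups. \emph{arXiv:1912.10999}, 2019.

\bibitem[Fio20]{Fio} E.~Fioravanti. Automorphisms of contact graphs of $\CAT$ cube complexes. \emph{arXiv:2001.08493}, 2020.

\bibitem[Gen26]{Gen} A.~Genevois. A median degree from crossing graphs of median graphs. \emph{arXiv:2608.24725}, 2026.

\bibitem[Hag14]{Hag} M.~F. Hagen. Weak hyperbolicity of cube complexes and quasi-arboreal groups. \emph{J. Topol.}, 7(2):385--418, 2014.

\bibitem[HT17]{HT} M.~F. Hagen and N.~W.~M. Touikan. Panel collapse and its applications. \emph{arXiv:1712.06553}, 2017.

\bibitem[Iva97]{Iva} N.~V. Ivanov. Automorphism of complexes of curves and of Teichm\"uller spaces. \emph{Internat. Math. Res. Notices}, (14):651--666, 1997.

\bibitem[KK05]{KK} M.~Kapovich and B.~Kleiner. Coarse Alexander duality and duality groups. \emph{J. Differential Geom.}, 69(2):279--352, 2005.

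\bibitem[KM12]{KM} J.~Kahn and V.~Markovic. Immersing almost geodesic surfaces in a closed hyperbolic three manifold. \emph{Ann. of Math. (2)}, 175(3):1127--1190, 2012.

\bibitem[Mih58]{Mih} K.~A. Mihailova. The occurrence problem for direct products of groups. \emph{Dokl. Akad. Nauk SSSR}, 119:1103--1105, 1958.

\bibitem[Mil71]{Mil} C.~F. Miller III. \emph{On group-theoretic decision problems and their classification}. Ann. of Math. Stud. 68, Princeton Univ. Press, 1971.

\bibitem[Rab58]{Rab} M.~O. Rabin. Recursive unsolvability of group theoretic problems. \emph{Ann. of Math. (2)}, 67:172--194, 1958.

\bibitem[Rol98]{Rol} M.~A. Roller. \emph{Poc sets, median algebras and group actions}. Habilitationsschrift, Regensburg, 1998.

\bibitem[Sag14]{Sag} M.~Sageev. $\CAT$ cube complexes and groups. In \emph{Geometric group theory}, IAS/Park City Math. Ser. 21, pages 7--54. Amer. Math. Soc., 2014.

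\bibitem[Whi32]{Whi} H.~Whitney. Congruent graphs and the connectivity of graphs. \emph{Amer. J. Math.}, 54(1):150--168, 1932.

\end{thebibliography}

\end{document}
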